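# A short proof of the Mirrahimi–van Handel stabilization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirrahimi and van Handel proved that a switching feedback law globally stabilizes any chosen eigenstate of a continuously measured spin. We give a short, self-contained proof. Its core is to take expectations in Itô's formula for three bounded scalar processes. It uses no support theorem, no invariance principle, and no Feller or Markov property of the filter. It covers every dimension, target eigenstate and positive detector efficiency, and every switching threshold $0<\gamma<1/N$.

## 1. The theorem

Let $N=2J+1\ge2$, and let $\mathcal S$ be the set of positive semidefinite $N\times N$ matrices of trace one. Let $F_z=\operatorname{diag}(-J,\dots,J)$ and $F_y$ be the angular momentum matrices. About $F_y$ we use only that it is Hermitian and that every entry $(F_y)_{k+1,k}$ is nonzero. The norm $\|\cdot\|$ is the Frobenius norm.

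For $0<\eta\le1$ and a Wiener process $W$, the controlled quantum filter is
$$
d\rho=-i[H,\rho]\,dt-\tfrac12[F_z,[F_z,\rho]]\,dt+\sqrt\eta\,\bigl(F_z\rho+\rho F_z-2\operatorname{Tr}(F_z\rho)\rho\bigr)\,dW,
\tag{1}
$$
where $H=u_tF_y$. The target $P$ is the orthogonal projection onto any one eigenvector of $F_z$. Put
$$
p_t=\operatorname{Tr}(P\rho_t),\qquad g_t=-\operatorname{Tr}(i[F_y,\rho_t]P).
$$

Given $\gamma>0$, the control law of [1] has two modes.

- **Constant mode:** use $u=1$ until $p\ge\gamma$, then switch.
- **Feedback mode:** use $u=g$ until $p\le\gamma/2$, then switch.

It starts in feedback mode if $p_0\ge\gamma$, and in constant mode otherwise.

**Theorem 1.** *Let $0<\gamma<1/N$.*

1. *For every $\rho_0\in\mathcal S$, the closed loop has a unique strong solution for all $t\ge0$, and it stays in $\mathcal S$.*
2. *For every $\rho_0\in\mathcal S$, we have $\rho_t\to P$ almost surely and $\mathbb E\rho_t\to P$.*
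3. *The target is stable in probability: for every $\varepsilon>0$,*
$$\lim_{\rho_0\to P}\mathbb P\Bigl(\sup_{t\ge0}\|\rho_t-P\|\ge\varepsilon\Bigr)=0.$$

## 2. Earlier proofs and what is new

Mirrahimi and van Handel [1, Theorem 4.2] proved these conclusions for some unspecified $\gamma>0$. Matsumoto, Tsumura and Hara [2] obtained the range $0<\gamma<1/N$. They replaced the support-theorem step of [1] by the fact that $\mathbb E\rho_t\to I/N$ under constant control, and relied on [1] for the rest. This combination is the simplest earlier proof I know.

Later treatments keep the structure of [1]. The generalization in [3] uses the support theorem. The 2026 paper [4], on a related law, combines the averaged dynamics with the exit-time lemmas of [1]. The 2026 review [5] presents the theorem through the support theorem and the stochastic LaSalle principle. Other control laws, some with exponential rates, are studied in [6–9].

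**The contribution of this paper is the proof.** It replaces each of the three main parts of the earlier argument.

| Task | In [1], with the shortcut of [2] | Here |
|---|---|---|
| Finitely many switches | Strong Markov property, a geometric bound, Borel–Cantelli | Sum the increments of $p^2$ |
| Leaving constant mode | LaSalle's principle for the mean, Feller continuity, compactness, Dynkin's exit-time lemma | Sum the increments of one linear function |
| Convergence to $P$ | Stochastic LaSalle theorem and its hypotheses, analysis of invariant sets, upgrade to almost sure convergence | Itô's formula for one square, and martingale convergence |

All estimates are made directly on the switched process. The only outside results used are textbook facts [10]:

- Itô's formula and isometry;
- existence and uniqueness for SDEs with locally Lipschitz coefficients, and for linear SDEs with bounded adapted coefficients;
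- convergence of $L^2$-bounded martingales;
- the maximal inequality for nonnegative supermartingales.

Several ingredients are borrowed. The functions $p$ and $p^2$, the role of the variance of $F_z$, and the local stability argument come from [1]. The commutator computation in Lemma 2 is that of [2]. Step 1 is Doob's crossing argument. Step 2 uses a Poisson equation, a standard device; see [11] for its use with quantum trajectories and [12] for a related construction of Lyapunov functions. The positivity argument is a variation of constants, as in Clark–Davis pathwise filtering.

Section 3 is the entire proof. Section 4 contains two supplements that the proof does not need: the two-qubit theorem of [1], and an exponential rate in Theorem 1.

## 3. Proof of Theorem 1

Let $F_zP=\lambda P$ and put $A=F_z-\lambda I$. Replacing $F_z$ by $A$ does not change (1), and
$$
AP=PA=0,\qquad A^2\ge I-P. \tag{2}
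$$
Write $\langle X\rangle=\operatorname{Tr}(X\rho_t)$, so that $p=\langle P\rangle$ and $g=\langle i[F_y,P]\rangle$. Put
$$
m=\langle A\rangle,\qquad v=\langle A^2\rangle-m^2,\qquad b=\langle i[F_y,A]\rangle .
$$
The letter $C$ denotes positive constants that do not depend on time or on $\rho_0$.

### 3.1 Existence and uniqueness

First fix one mode. On the affine space of Hermitian matrices of trace one, the coefficients of (1) are polynomial, Hermitian and traceless. So there is a unique solution in that space up to the first time $\zeta$ at which $\|\rho\|=2$.

Put $B=A-mI$ and $G=-iH-\frac12B^2$. Up to time $\zeta$ these are bounded adapted processes, and $\rho$ solves the linear equation
$$
d\rho=(G\rho+\rho G^*+B\rho B)\,dt+\sqrt\eta\,(B\rho+\rho B)\,dW. \tag{3}
$$
Let $dU=GU\,dt+\sqrt\eta\,BU\,dW$ with $U_0=I$. The matrix $U$ is invertible, since the solution of $dV=V(\eta B^2-G)\,dt-\sqrt\eta\,VB\,dW$ with $V_0=I$ satisfies $d(VU)=0$. Along each path, solve the linear ODE
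$$
\dot R=(1-\eta)DRD^*,\qquad D=U^{-1}BU,\qquad R_0=\rho_0 .
$$
Its Picard iterates are positive semidefinite, so $R\ge0$. By Itô's formula $URU^*$ solves (3), and hence $\rho=URU^*\ge0$. Thus $\rho\in\mathcal S$ and $\|\rho\|\le1$ up to time $\zeta$, which forces $\zeta=\infty$.

Now join the solutions for the two modes at the successive switching times. These times cannot accumulate at a finite time. If they did, both integrals in (1) would converge there, because their integrands are bounded. Then $p$ would have a limit, although it alternates between $\gamma$ and $\gamma/2$. This proves part 1.

### 3.2 Itô equations and a lemma

For Hermitian $H$ and $X$, put $\mathcal L_HX=i[H,X]-\frac12[A,[A,X]]$. Equation (1) gives
$$
d\langle X\rangle=\langle\mathcal L_HX\rangle\,dt+\sqrt\eta\,\langle AX+XA-2mX\rangle\,dW. \tag{4}
$$
Taking $X=P$ and $X=A$, we get
$$
dp=ug\,dt-2\sqrt\eta\,mp\,dW,\qquad dm=ub\,dt+2\sqrt\eta\,v\,dW. \tag{5}
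$$
All these processes and coefficients are bounded. So every $dW$-integral below has mean zero on finite time intervals.

**Lemma 2.** *Let $H$ and $Y$ be Hermitian. Suppose that $\operatorname{Tr}(YZ)=0$ for every Hermitian $Z$ commuting with both $H$ and $A$. Then $Y=\mathcal L_HX$ for some Hermitian $X$.*

*Proof.* Work in the real space of Hermitian matrices with the trace inner product. Let $Z$ be orthogonal to the range of $\mathcal L_H$. Then
$$0=\operatorname{Tr}(Z\mathcal L_HZ)=-\tfrac12\|[A,Z]\|^2,$$
so $Z$ commutes with $A$. Consequently $0=\operatorname{Tr}(Z\mathcal L_HX)=\operatorname{Tr}(i[Z,H]X)$ for all $X$, so $Z$ commutes with $H$. Thus $Y$ is orthogonal to every such $Z$, and so lies in the range. ∎

A matrix $Z$ commuting with $A$ is diagonal. If it also commutes with $F_y$, then $(F_y)_{k+1,k}(Z_{kk}-Z_{k+1,k+1})=0$ for all $k$, so it is scalar. Since $I/N-P$ is traceless, we can fix a Hermitian $X$ with
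$$
\mathcal L_{F_y}X=I/N-P. \tag{6}
$$

### 3.3 Convergence and stability

Let $\theta_t=1$ in feedback mode and $\theta_t=0$ in constant mode. Let $K_T$ be the number of feedback intervals completed by time $T$, and let $K=\lim_{T\to\infty}K_T$.

**Step 1: sum the increments of $p^2$ over the feedback intervals.** A completed interval starts with $p\ge\gamma$ and ends with $p=\gamma/2$, so it contributes at most $-\frac34\gamma^2$. The unfinished interval, if there is one, contributes at most $1$. Hence
$$
\int_0^T\theta\,d(p^2)\le1-\tfrac34\gamma^2K_T .
$$
In feedback mode $u=g$ and $p\ge\gamma/2$. By (5), the drift of $p^2$ is then
$$
2pu^2+4\eta p^2m^2\ge\eta\gamma^2(u^2+m^2).
$$
Taking expectations and letting $T\to\infty$ gives
$$
\tfrac34\,\mathbb EK+\eta\,\mathbb E\int_0^\infty\theta\,(u^2+m^2)\,dt\le\gamma^{-2}. \tag{7}
$$

**Step 2: sum the increments of $\langle X\rangle$ over the constant intervals.** There are at most $K+1$ such intervals, and each contributes at most $2\|X\|$. Hence
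$$
\int_0^T(1-\theta)\,d\langle X\rangle\le2\|X\|(K+1).
$$
In constant mode, (4) and (6) show that the drift of $\langle X\rangle$ is $1/N-p\ge1/N-\gamma>0$. Taking expectations and letting $T\to\infty$ gives
$$
\mathbb E\int_0^\infty(1-\theta)\,dt\le\frac{2\|X\|(\mathbb EK+1)}{1/N-\gamma}. \tag{8}
$$
Since $u$ and $m$ are bounded, (7) and (8) together yield
$$
\mathbb E\int_0^\infty(u^2+m^2)\,dt\le C. \tag{9}
$$

**Step 3: apply Itô's formula to $m^2$.** By (5) and (9),
$$
4\eta\,\mathbb E\int_0^Tv^2\,dt=\mathbb Em_T^2-m_0^2-2\,\mathbb E\int_0^Tumb\,dt\le C,
$$
because $|umb|\le C(u^2+m^2)$. By (2) we have $1-p\le\langle A^2\rangle=v+m^2$, so $(1-p)^2\le C(v^2+m^2)$. Therefore
$$
\mathbb E\int_0^\infty(1-p)^2\,dt\le C. \tag{10}
$$

Moreover, $p_t$ converges almost surely, by (5) and (9). Indeed, its martingale part is bounded in $L^2$, and its drift satisfies $|ug|\le Cu^2$ because $u$ is either $1$ or $g$. By (10), the limit is $1$. Since
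$$
\|\rho-P\|^2=\operatorname{Tr}\rho^2-2p+1\le2(1-p), \tag{11}
$$
we get $\rho_t\to P$ almost surely. Bounded convergence gives $\mathbb E\rho_t\to P$. This proves part 2.

**Step 4: stability.** Let $p_0\ge\gamma$, and let $\tau\le\infty$ be the first switching time. By (5), $1-p_{t\wedge\tau}$ is a nonnegative supermartingale. If $\tau<\infty$, it reaches the value $1-\gamma/2$. So for $0<\delta<1-\gamma/2$, the maximal inequality gives
$$
\mathbb P\Bigl(\sup_t\,(1-p_t)\ge\delta\Bigr)=\mathbb P\Bigl(\sup_t\,(1-p_{t\wedge\tau})\ge\delta\Bigr)\le\frac{1-p_0}{\delta}.
$$
Together with (11), this proves part 3. ∎

The proof also gives bounds that are uniform in $\rho_0$. They control the expected number of switches (7), the expected total time in constant mode (8), and the expected control energy (9).

## 4. Two supplements

### 4.1 Two qubits

The same method proves the second stabilization theorem of [1], its Theorem 5.1, with an explicit threshold.

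On $\mathbb C^2\otimes\mathbb C^2$, let $\sigma^j_x,\sigma^j_y,\sigma^j_z$ be the Pauli matrices of qubit $j$. Consider (1) with
$$
F_z=A=\sigma_z^1+\sigma_z^2,\qquad H=u_1\sigma_y^1+u_2\sigma_y^2 .
$$
Let $P_\pm$ be the projection onto $\psi_{\uparrow\downarrow}\pm\psi_{\downarrow\uparrow}$. For a target $P\in\{P_+,P_-\}$, put $g_j=\langle i[\sigma_y^j,P]\rangle$. The switching rule is unchanged. Constant mode uses $(u_1,u_2)=(1,0)$. Feedback mode uses $(1+g_1,\,1+g_2)$ for $P_-$, and $(1+g_1,\,-1+g_2)$ for $P_+$.

**Theorem 3.** *For this system, all three conclusions of Theorem 1 hold whenever $0<\gamma<1/4$.*

*Proof.* Conjugation by $\sigma_z^2$ exchanges the two closed loops, so take $P=P_-$. Put
$$H_0=\sigma_y^1+\sigma_y^2,\qquad w=\bigl((u_1-1)^2+(u_2-1)^2\bigr)^{1/2}.$$
Since $AP=H_0P=0$, the diffusion coefficient of $p$ is as in (5), and its drift in feedback mode is $w^2$. In constant mode $w=1$.

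A matrix commuting with $\sigma_y^1$ and $A$ also commutes with $[\sigma_y^1,A]=2i\sigma_x^1$, so it has the form $I\otimes Z$. Such a matrix is orthogonal to $I/4-P$, because $\operatorname{Tr}(P(I\otimes Z))=\frac12\operatorname{Tr}Z$. Lemma 2 therefore gives (6) with $\sigma_y^1$ in place of $F_y$.

Section 3.1 and Steps 1, 2 and 4 now apply, with $w^2$ in place of $u^2$. They give parts 1 and 3, and $\mathbb E\int_0^\infty(w^2+m^2)\,dt<\infty$. As in Step 3, $p_t$ converges almost surely. It remains to identify its limit $p_\infty$.

Call a process $f$ *negligible* if $T^{-1}\mathbb E\int_0^T|f|\,dt\to0$. By Cauchy–Schwarz, $f$ is negligible whenever $f^2$ is. So $w$ and $m$ are negligible. The bounded process $m^2$ has drift $4\eta v^2+O(|m|)$. Hence $v^2$ is negligible, and so is $\langle A^2\rangle=v+m^2$.

A Hermitian matrix commuting with $H_0$ and $A$ preserves their common kernel, which is the range of $P$. On the orthogonal complement, $H_0$ and $A$ are twice the spin-one matrices, so the matrix is scalar there. It is thus a combination of $P$ and $I$.

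The matrix $Y=\frac83(I-P)-A^2$ is orthogonal to both $P$ and $I$, since $\operatorname{Tr}A^2=8$. By Lemma 2, $Y=\mathcal L_{H_0}X'$ for some $X'$. The bounded process $\langle X'\rangle$ has drift
$$
\tfrac83(1-p)-\langle A^2\rangle+O(w).
$$
Hence $1-p$ is negligible, so $\mathbb E(1-p_\infty)=0$. Part 2 follows from (11) and bounded convergence. ∎

### 4.2 An exponential rate

Exponential convergence is known for other control laws [7, 8]. I have not seen it stated for the law of [1] with an arbitrary target eigenstate.

**Proposition 4.** *In Theorem 1 there is a constant $c>0$ such that, for every $\rho_0\ne P$,*
$$\limsup_{t\to\infty}t^{-1}\log(1-p_t)\le-c\quad\text{almost surely.}$$

*Proof.* Put $q=1-p$. By (2), $|m|\le Cq$ and $q\le\langle A^2\rangle\le Cq$.

If $PYP=0$, then $Y=(I-P)Y+PY(I-P)$, and Cauchy–Schwarz gives $|\langle Y\rangle|\le2\|Y\|\sqrt q$. Hence $|g|,|b|\le C\sqrt q$. Also $|u|\le C\sqrt q$, since $q\ge1-\gamma$ in constant mode.

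By (5), $q$ therefore solves a linear SDE with bounded coefficients, so it stays positive. The ratio $r=m/q$ is bounded, and Itô's formula gives
$$
d\log q=-\Bigl(\frac{ug}{q}+2\eta r^2p^2\Bigr)dt+2\sqrt\eta\,rp\,dW, \tag{12}
$$
$$
dr=\Bigl(\frac{ub+rug-4\eta rpv}{q}+4\eta r^3p^2\Bigr)dt+2\sqrt\eta\,\Bigl(\frac{\langle A^2\rangle}{q}-r^2\Bigr)dW .
$$
All coefficients are bounded, and $\langle A^2\rangle/q\ge1$. So the drift of $r^2$ is at least
$$4\eta-C|r|\ge2\eta-C_1r^2$$
for some constant $C_1>0$.

By the strong law for martingales, a $dW$-integral of a bounded process over $[0,T]$ is almost surely $o(T)$. Since $r^2$ is bounded, it follows that
$$\liminf_{T\to\infty}\frac1T\int_0^Tr^2\,dt\ge\frac{2\eta}{C_1}\quad\text{almost surely.}$$
By (7) and (8), almost every path eventually stays in feedback mode, where $ug\ge0$. Since $p_t\to1$, equation (12) gives the claim with $c=4\eta^2/C_1$. ∎
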